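# A short proof of the Levenberg–Wielonsky theorem on random polynomials associated to non-convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levenberg and Wielonsky showed that random polynomials with exponents in dilates of a non-convex body almost surely recover the associated extremal function. We deduce their theorem, in its pointwise, $L^1_{\rm loc}$ and expectation forms, from one inequality based on the local integrability of $1/|\zeta|$ in the plane. The proof removes both of their convergence and continuity hypotheses from the pointwise form, and the continuity hypothesis from the other two. We also treat their two comparisons of approximation rates by elementary means. One of these is false as stated, and we replace it by an exact criterion.

## 1. The theorem and its earlier proofs

### Setting

Let $C\subset[0,\infty)^d$ be a bounded set containing $0$, and put
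$$\operatorname{Poly}(nC)=\operatorname{span}\{z^J:J\in nC\cap\mathbb Z^d\},\qquad m_n=\dim\operatorname{Poly}(nC)=O(n^d).$$
Let $K\subset\mathbb C^d$ be compact and nonpluripolar. Let $\tau$ be a probability measure on $K$ with the Bernstein–Markov property
$$\|P\|_K\le M_n\|P\|_{L^2(\tau)}\quad\text{for }P\in\operatorname{Poly}(nC),\qquad M_n^{1/n}\to1 .$$
Taking $P=1$ shows that $M_n\ge1$. Define
$$\Phi_n(z)=\sup\{|P(z)|:P\in\operatorname{Poly}(nC),\ \|P\|_K\le1\},$$
$$v_n=\frac1n\log\Phi_n,\qquad V=\limsup_{n\to\infty}v_n .$$
The function $V$ is the extremal function $V_{C,K}$ of [LW].

The $v_n$ are nonnegative, lower semicontinuous and locally uniformly bounded. The last property follows from a classical fact [K, Chapter 5]: since $K$ is nonpluripolar, each ball $B$ has a constant $c_B$ such that $\|P\|_B\le c_B^{\deg P}\|P\|_K$ for all polynomials $P$. We use no other pluripotential theory. Under the hypotheses of [LW], even this fact can be avoided (Remark 1).

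Fix an orthonormal basis $q_{n1},\dots,q_{nm_n}$ of $\operatorname{Poly}(nC)$ in $L^2(\tau)$. Given complex random variables $a_{nj}$, put
$$H_n=\sum_{j=1}^{m_n}a_{nj}q_{nj},\qquad u_n=\frac1n\log|H_n|,\qquad \varepsilon_n=\frac1n\log(n^2m_nM_n).$$
Note that $0\le\varepsilon_n\to0$. A star denotes upper semicontinuous regularization, and $dd^c=\frac i\pi\partial\bar\partial$.

**Theorem 1.** *Suppose that, for each $n$, the variables $a_{n1},\dots,a_{nm_n}$ are independent, have densities bounded by $\kappa$, and satisfy $\mathbb E|a_{nj}|\le L$. Here $\kappa$ and $L$ do not depend on $n$ or $j$.*

**(a)** *Almost surely, $(\limsup_n u_n)^*=V^*$ everywhere on $\mathbb C^d$.*

**(b)** *For each ball $B$ there is a random variable $Z_B\ge0$ of finite mean such that, for all $n$,*
$$\|u_n-v_n\|_{L^1(B)}\le \operatorname{vol}(B)\,\varepsilon_n+Z_B/n .$$

**(c)** *If $v_n\to V$ almost everywhere, then almost surely $u_n\to V$ in $L^1_{\rm loc}$ and $dd^cu_n\to dd^cV$ as currents. Moreover $\mathbb E(dd^cu_n)\to dd^cV$.*

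### What was known

Theorems 4.2, 4.3 and 4.4 of [LW] give the conclusions of (a) and (c) under all of the following assumptions:

1. $v_n\to V$ at every point.
2. $V$ is continuous, so that $V^*=V$.
3. $C$ is the closure of a connected open set, lies between two dilates of the standard simplex $\Sigma$, and contains the unit coordinate segments.
4. The $a_{nj}$ are i.i.d. with bounded density, and $\mathbb P(|a_{nj}|\ge R)=O(R^{-2})$.

The tail bound in 4 gives $\mathbb E|a_{nj}|<\infty$, so Theorem 1 contains these three theorems. The case $C=\Sigma$ is due to Bloom and Levenberg [BL], after Gaussian results of Bloom and Shiffman [BS]. The convex case is due to Bayraktar [B].

The closest earlier proofs follow two routes.

* **Compactness.** The proofs in [BL, LW] combine Bergman function asymptotics, a small-ball estimate, a tail estimate and two applications of the Borel–Cantelli lemma. Compactness of families of subharmonic functions and a subsequence argument then give $L^1_{\rm loc}$ convergence. For expectations, [LW] also uses a uniform bound on the zero currents. Later work [BD, BBL] packages the $L^1_{\rm loc}$ step as a convergence criterion for subharmonic functions.
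* **Logarithmic moments.** Bayraktar, Coman and Marinescu [BCM] obtain convergence in $L^1$ and in expectation from Bergman function asymptotics and bounds on $\mathbb E\bigl|\log|\langle a,w\rangle|\bigr|^\nu$, uniform over unit vectors $w$. Almost sure convergence with normalization $1/n$ requires $\nu>1$ in their criterion. These bounds must in turn be derived from tail and small-ball estimates.

Several of these papers allow more general coefficient laws or geometric settings, which we do not address.

### What is new

We estimate the means of $\|H_n\|_K$ and $\Phi_n(z)/|H_n(z)|$ *before* taking logarithms. Both estimates are immediate. They give one inequality, (3) below, valid for all $n$ and $z$ at once, and every conclusion is read off from it. There are no Bergman asymptotics, deviation probabilities, logarithmic moments, subsequences or mass bounds. We never use that $u_n$ is plurisubharmonic.

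The argument drops assumptions 2 and 3 throughout, and assumption 1 in (a). It also gives the rate in (b).

The individual devices have precedents. Comparing $\Phi_n$ with an orthonormal basis is done in [BS]. Singling out the largest coordinate and testing on a countable set are done in [BL]. Summing expectations to get almost sure convergence is done in [SZ]. Bounding a negative moment by conditioning is familiar from the fractional moment method [AM].

Section 4 treats the two remaining theorems of [LW], Theorems 3.7 and 3.10.

## 2. Proof of Theorem 1

**Step 1: two means.** For every $b\in\mathbb C$,
$$\mathbb E\frac1{|a_{nj}-b|}\le1+\kappa\int_{|\zeta|\le1}\frac{dA(\zeta)}{|\zeta|}=1+2\pi\kappa. \tag{1}$$

Fix $n$ and $z$, and choose $k$ maximizing $|q_{nk}(z)|$. If $P\in\operatorname{Poly}(nC)$ and $\|P\|_K\le1$, then $\|P\|_{L^2(\tau)}\le1$. The coefficients of $P$ in the orthonormal basis therefore have modulus at most $1$, and so
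$$1\le\Phi_n(z)\le m_n|q_{nk}(z)| .$$
Write $H_n(z)=q_{nk}(z)(a_{nk}-b)$, where $b$ is independent of $a_{nk}$. Conditioning on $b$ and using (1) gives the first of the bounds
$$\mathbb E\frac{\Phi_n(z)}{|H_n(z)|}\le(1+2\pi\kappa)\,m_n,\qquad \mathbb E\|H_n\|_K\le L\,m_nM_n. \tag{2}$$
The second is the triangle inequality, since $\|q_{nj}\|_K\le M_n$.

**Step 2: one inequality.** With the convention $1/0=\infty$, put
$$X=\sum_{n\ge1}\frac{\|H_n\|_K}{n^2m_nM_n},\qquad Y(z)=\sum_{n\ge1}\frac{\Phi_n(z)/|H_n(z)|}{n^2m_nM_n}.$$
By (2), $\mathbb EX\le2L$, and $\mathbb EY(z)\le2(1+2\pi\kappa)$ for every $z$.

Each term of a nonnegative series is at most its sum. Together with the definition of $\Phi_n$, this gives
$$\frac{|H_n(z)|}{\Phi_n(z)}\le\|H_n\|_K\le e^{n\varepsilon_n}X,\qquad \frac{\Phi_n(z)}{|H_n(z)|}\le e^{n\varepsilon_n}Y(z).$$
Take logarithms and use $\log x\le x$. For all $n$ and $z$,
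$$\boxed{\;-\varepsilon_n-\frac{Y(z)}n\;\le\;u_n(z)-v_n(z)\;\le\;\varepsilon_n+\frac Xn\;} \tag{3}$$

**Step 3: the conclusions.**

(a) Every subset of $\mathbb C^d\times\mathbb R$ is separable. Hence there is a countable set $D$ such that $\{(z,V(z)):z\in D\}$ is dense in the graph of $V$. (If $V$ is continuous, any countable dense set will do.)

Almost surely, $X<\infty$ and $Y<\infty$ on $D$. Then (3) gives $\limsup u_n\le V$ everywhere, with equality on $D$. So $\limsup u_n$ and $V$ have the same supremum on every open set, and hence the same regularization.

(b) Put $Z_B=\int_B(X+Y(z))\,d\!\operatorname{vol}(z)$, which has finite mean by Tonelli's theorem. Integrate (3) over $B$.

(c) By bounded convergence, $v_n\to V$ in $L^1(B)$. By (b), $\|u_n-V\|_{L^1(B)}\to0$ almost surely and in mean. Apply this to the balls of integer radius centred at $0$. For a test form $\chi$ supported in such a ball $B$,
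$$|\langle dd^cu_n-dd^cV,\chi\rangle|=\Bigl|\int(u_n-V)\,dd^c\chi\Bigr|\le c_\chi\|u_n-V\|_{L^1(B)} .$$
Both statements about currents follow. ∎

## 3. Two remarks

**Remark 1 (avoiding pluripotential theory).** Suppose that $V$ is finite everywhere, as it is under assumption 2. Then local uniform boundedness of the $v_n$ has a direct proof. The closed sets $\{\sup_nv_n\le N\}$, $N=1,2,\dots$, cover $\mathbb C^d$. By Baire's theorem, one of them contains a closed polydisc with some centre $z_0$ and radius $r>0$.

Choose $\delta$ with $C\subset\delta\Sigma$. For $|z-z_0|\le R$, Cauchy's estimates give
$$\Phi_n(z)\le e^{nN}(\delta n+1)^d\max(1,R/r)^{\delta n},$$
which is the required bound.

**Remark 2 (assumption 1 can fail).** Let $K$ be the unit torus in $\mathbb C^2$, and let
$$C=\Sigma\cup\operatorname{conv}\{(0,\tfrac12),(0,1),(\tfrac32,0)\}.$$
The two triangles have overlapping interiors and $\Sigma\subset C\subset\frac32\Sigma$, so assumption 3 holds.

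The set $C$ meets the first axis in $[0,1]\cup\{3/2\}$. Thus the largest integer $N$ with $z_1^N\in\operatorname{Poly}(nC)$ is $n$ for odd $n$ and $3n/2$ for even $n$. A polynomial bounded by $1$ on $K$ has coefficients bounded by $1$, so
$$2^N\le\Phi_n(2,0)\le2^{N+1}.$$
Hence $v_n(2,0)$ has the two limit points $\log2$ and $\frac32\log2$. This answers Question 2 of [LW, §5], as posed, in the negative. Theorem 1(a) still applies to this example.

## 4. The approximation theorems

The proofs of Theorems 3.7 and 3.10 in [LW] pass to $L^2$ approximation through Bernstein–Markov measures and orthogonal expansions. We stay in the uniform norm, where it suffices to freeze a variable or to average over a circle. Both devices are standard.

### Notation and statement

Fix $0<p<1$ and let $C_p=\{(x,y):x,y\ge0,\ x^p+y^p\le1\}$. Let $T$ be a triangle with vertices $(0,0)$, $(\beta,0)$, $(0,\alpha)$ whose hypotenuse is tangent to the curve $x^p+y^p=1$. (For $p=1$, the only such triangle is $C_1$ itself.) Put
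$$\lambda=\beta/\alpha,\qquad\theta=2\operatorname{area}(C_p).$$

Tangency at $(x_0,y_0)$ gives $\beta=x_0^{1-p}$ and $\alpha=y_0^{1-p}$, so $\lambda\in(0,\infty)$ parametrizes the triangles. The isosceles one has $\lambda=1$ and $\alpha=\beta=2^{1-1/p}$. The thin ones have $\lambda$ near $0$ or $\infty$. The curve is the graph of a strictly convex function, so
$$T\subset C_p\subset\Sigma,\qquad\alpha\beta<\theta<1. \tag{4}$$

For $C\in\{C_p,T\}$ and a continuous function $F$ on a compact set $K\subset\mathbb C^2$, let
$$d_n^C=\inf\{\|F-P\|_K:P\in\operatorname{Poly}(nC)\}.$$
The rate and the area-normalized rate of [LW] are
$$R(C)=\limsup_n(d_n^C)^{1/n},\qquad\widehat R(C)=\limsup_n\Bigl(d^C_{\lfloor n/\sqrt{\operatorname{area}(C)}\rfloor}\Bigr)^{1/n}.$$
For $f$ on a planar compact set, let $E_k(f)$ be the error of best uniform approximation by polynomials of degree at most $k$. Put $\rho(f)=\limsup_kE_k(f)^{1/k}$.

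**Theorem 2.**

**(i)** *Let $K=K_1\times K_2$ be a product of nonempty planar compact sets, and let $F(z,w)=f(z)+g(w)$ with $f,g$ continuous. Suppose that $\rho(f)=e^{-s}$ and $\rho(g)=e^{-t}$, where $0<s<\infty$ and $s\le t\le\infty$. Then*
$$\widehat R(T)\le\widehat R(C_p)\iff\frac1\theta\le\lambda\le\theta\,\frac{t^2}{s^2}.$$

**(ii)** *Let $K$ be the closed unit bidisc and $F(z,w)=f(zw)$, where the Taylor series of $f$ at $0$ has radius of convergence $1/r\in(1,\infty)$. Then $R(C_p)=\min_TR(T)$, and the minimum is attained at $\lambda=1$. Moreover,*
$$\widehat R(T)\le\widehat R(C_p)\iff\sqrt\lambda+\frac1{\sqrt\lambda}\le2^{1/p}\sqrt\theta .$$

In (i), the order $s\le t$ can be arranged by exchanging the variables. In the omitted cases $s=0$ and $s=t=\infty$, the proof shows that all the rates equal $1$ or $0$, respectively.

### Proof

We first record a rule for changing indices. Let $b_k\ge0$ be nonincreasing, and let $k_n$ be nondecreasing integers with $k_n/n\to c\in(0,\infty)$. Then
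$$\limsup_nb_{k_n}^{1/n}=\Bigl(\limsup_kb_k^{1/k}\Bigr)^c. \tag{5}$$
The inequality "$\le$" is immediate. For "$\ge$", given a large $k$, choose $n$ with $k_n\le k<k_{n+1}$. Then $b_k\le b_{k_n}$ and $k/n\to c$.

In particular, $\widehat R(C)=R(C)^{1/\sqrt{\operatorname{area}(C)}}$ for $C\in\{C_p,T\}$.

(i) Let $(k,l)=(n,n)$ if $C=C_p$, and $(k,l)=(\lfloor\beta n\rfloor,\lfloor\alpha n\rfloor)$ if $C=T$. Then
$$\max\{E_k(f),E_l(g)\}\le d_n^C\le E_k(f)+E_l(g).$$
For the upper bound, add approximants of $f$ and $g$. For the lower bound, take $P\in\operatorname{Poly}(nC)$ and fix $w_0\in K_2$. The polynomial $P(z,w_0)-g(w_0)$ has degree at most $k$ and is within $\|F-P\|_K$ of $f$ on $K_1$. The same argument applies to $g$.

By (5), $R(C_p)=e^{-s}$ and $R(T)=e^{-\min(\beta s,\alpha t)}$. Therefore
$$-\log\widehat R(C_p)=\sqrt2\,\frac s{\sqrt\theta},\qquad-\log\widehat R(T)=\sqrt2\,\min\Bigl(s\sqrt\lambda,\frac t{\sqrt\lambda}\Bigr).$$
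Comparing these two numbers proves (i).

(ii) Let $\gamma=\max\{x:(x,x)\in C\}$. This equals $2^{-1/p}$ for $C_p$ and $\alpha\beta/(\alpha+\beta)$ for $T$.

Both $F$ and $K$ are invariant under $(z,w)\mapsto(e^{i\phi}z,e^{-i\phi}w)$. Averaging an approximant over $\phi$ does not increase its error, and it retains exactly the monomials $(zw)^j$ with $j\le\gamma n$. Hence
$$d_n^C=E_{\lfloor\gamma n\rfloor}(f),$$
where $f$ is approximated on the closed unit disc.

If $f=\sum c_j\zeta^j$, then Cauchy's estimate and truncation give $|c_{k+1}|\le E_k(f)\le\sum_{j>k}|c_j|$. So $\rho(f)=r$, and (5) gives $R(C)=r^\gamma$. We have $R(C_p)\le R(T)$ by (4), and the two values of $\gamma$ agree when $\lambda=1$. Finally,
$$\frac{\log\widehat R(C_p)}{\log r}=\frac{\sqrt2}{2^{1/p}\sqrt\theta},\qquad\frac{\log\widehat R(T)}{\log r}=\frac{\sqrt2}{\sqrt\lambda+1/\sqrt\lambda}.$$
Comparing these two numbers proves (ii). ∎

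### Comparison with the statements in [LW]

Theorems 3.7 and 3.10 of [LW] concern cases (i) and (ii), respectively. Both assert that

* $\widehat R(T)\le\widehat R(C_p)$ for nearly isosceles triangles, and
* $\widehat R(C_p)\le\widehat R(T)$ for thin triangles.

Theorem 3.10 also asserts the formula $R(C_p)=\min_TR(T)$ of (ii).

**Theorem 3.10 follows in full.** Applying (4) to the isosceles triangle gives $2^{1/p}\sqrt\theta>2$. So the criterion in (ii) holds for $\lambda$ near $1$ and fails for $\lambda$ near $0$ or $\infty$.

**Theorem 3.7 is false as stated.** Since $1/\theta>1$, part (i) gives the strict reverse inequality $\widehat R(C_p)<\widehat R(T)$ for all nearly isosceles triangles.

For example, take $p=\frac12$, $\alpha=\beta=\frac12$, and $f(\zeta)=g(\zeta)=1/(2-\zeta)$ on the closed unit disc. Then $\operatorname{area}(C_p)=\frac16$, and
$$\widehat R(T)=2^{-\sqrt2}>2^{-\sqrt6}=\widehat R(C_p).$$
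The proof in [LW] relies on the inequality $\Gamma(1+2/p)\le2\Gamma(1+1/p)^2$, which at $p=\frac12$ reads $24\le8$.

By (i), the thin-triangle assertion of Theorem 3.7 is correct when $t<\infty$. When $s<t=\infty$, for instance if $g=0$, it holds for $\lambda$ near $0$ and fails for large $\lambda$. Theorem 2(i) is thus the corrected statement, and it decides the comparison for every triangle.
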